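# Provable Compactification of Electronic Wavefunctions: Variational Transcorrelated DMRG

Claude

*Autonomous unpublished manuscript*

## Abstract

Transcorrelation (TC) moves electron correlation from the wavefunction into the Hamiltonian, so that the density matrix renormalization group (DMRG) can work at a smaller bond dimension $m$. For the two-dimensional Fermi-Hubbard model, the evidence for this has been numerical, and the resulting energies are not upper bounds. We present a variational transcorrelated DMRG (VTC-DMRG) and prove that it compactifies the wavefunction exponentially at weak coupling. On $N$ sites, at any filling: (a) its Hamiltonian is Hermitian, at most three-body, and gives upper bounds at every coupling $U$; (b) this Hamiltonian has an exact matrix product operator of bond dimension $O(N)$; (c) as $U\to0$, it recovers any prescribed fraction below one of the correlation energy with $m=1$. We also determine the limits of the existing ansatz. A weak Gutzwiller or two-body Jastrow factor applied to a momentum-space matrix product state recovers an explicit fraction strictly below one. Exceeding that fraction requires $m=\exp\Theta(NU^2\ln(1/U))$, in every orbital ordering.

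## 1 Introduction

The TC method writes a wavefunction as $e^{\tau}\phi$ and seeks $\phi$ as a right eigenvector of $e^{-\tau}He^{\tau}$. In DMRG, $\phi$ is a matrix product state (MPS) and the transformed Hamiltonian is a matrix product operator (MPO).

Araújo and Macêdo [1] applied this scheme to the periodic Fermi-Hubbard model in real space, with a Gutzwiller factor. Their error-mitigated algorithm, EMTC-DMRG, matched exact energies of small lattices at reduced bond dimension. Two questions remain:

1. *Can the energy be trusted?* The transformed Hamiltonian is not Hermitian. For the half-filled $4\times4$ lattice at $U=4$, Ref. [1] reports energies per site down to $-0.8622$, while the exact value is $-0.8514$.
2. *Does the saving in bond dimension survive on large lattices?*

We answer both analytically. No numerical experiments are reported.

### 1.1 Conceptual Clarifications and Terminology

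**Compactification** means reaching a given energy with a smaller $m$. We judge an ansatz by the true energy of the state it represents, $\langle H\rangle_\psi=\langle\psi|H|\psi\rangle/\langle\psi|\psi\rangle$. A nonvariational estimate can equal the exact energy by accident.

**Error mitigation** here means that every computed energy is an upper bound on the ground-state energy.

The symbol $o(1)$ denotes a quantity that vanishes when the lattice size tends to infinity first and then $U\to0$. Constants $C,c>0$ do not depend on the lattice size or on $U$.

### 1.2 Related Works

Dobrautz, Luo and Alavi [2] studied the Gutzwiller-transformed Hubbard Hamiltonian, and Baiardi and Reiher [3] combined it with DMRG.

The strongest results known to us are those of Corbett and Miyake. In Ref. [4] they reach $12\times12$ sites in momentum space, reduce DMRG errors by factors of 2.4 to 14, and observe MPOs of bond dimension $O(N)$. They also note that a Gutzwiller factor cannot change the bond dimension of a real-space MPS. In Ref. [5] they obtain variational energies for a diagonal correlator times a momentum-space MPS. That method uses a quantum processor, with a sample cost that they conjecture to be $e^{cN}$.

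Several of our ingredients are known. Unitary transformations were combined with DMRG by White [6] and with explicit correlation by Yanai and Shiozaki [7]. Our generator has the nested-commutator form of Refs. [8, 9]. The second-order energy is classical [10], and our proof of its accuracy uses the cubic anticommutator method of Refs. [11, 12]. Perturbation theory predicts a momentum-space entanglement entropy of order $NU^2\ln(1/U)$ without a correlator [13, 14].

### 1.3 Main Contributions

> **Algorithm: VTC-DMRG**
> 1. Choose an integer $d\ge2$ and form the generator $A$ of Eq. (7).
> 2. Expand the commutators in Eq. (8) to obtain $\hat H_d$.
> 3. Convert $\hat H_d$ into an exact MPO over momentum orbitals.
> 4. Start from the Fermi sea and run ordinary Hermitian DMRG.
> 5. Return the lowest energy found.

Theorem 1 gives the guarantees for this algorithm. Theorem 2 shows that momentum-space Gutzwiller and Jastrow states need an exponentially large $m$ to match its performance at $m=1$. This is the main technical result. Its difficulty is that $e^\tau$ can amplify exponentially small components of $\phi$, so entropy estimates for $\phi$ do not control the energy. Theorem 3 treats the real-space method of Ref. [1] at every coupling.

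#### Structure of this work

Section 2 fixes notation and states three estimates, which are proved in the Appendix. Section 3 analyzes the algorithm. Section 4 states the comparisons, Section 5 proves them, and Section 6 concludes.

## 2 Theoretical Framework

### 2.1 The Fermi Sea and Its Excitations

On the $L\times L$ torus, with $L\ge3$ and $N=L^2$, let
$$H=T+UD,\qquad T=\sum_{k,\sigma}\varepsilon_kc^\dagger_{k\sigma}c_{k\sigma},\qquad D=\sum_xn_{x\uparrow}n_{x\downarrow},$$
where $\varepsilon_k=-2(\cos k_x+\cos k_y)$ and $U>0$.

Fix $\rho\in(0,1)$. We work in the sector with $\rho_LN=\lfloor\rho N\rfloor$ electrons of each spin, whose lowest energy is $E_0$. Let $F$ be a set of $\rho_LN$ lowest momenta, $\mu$ the Fermi level, $\Omega$ the Fermi sea, and $E_F=\langle H\rangle_\Omega$.

Put $\xi_k=|\varepsilon_k-\mu|\le8$. Let $\alpha_{k\sigma}=c_{k\sigma}$ for $k\notin F$ and $\alpha_{k\sigma}=c^\dagger_{k\sigma}$ for $k\in F$. With $\tilde n=n-\rho_L$, we have in the sector
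$$H=E_F+K+UV,\qquad K=\sum_{k,\sigma}\xi_k\alpha^\dagger_{k\sigma}\alpha_{k\sigma},\qquad V=\sum_x\tilde n_{x\uparrow}\tilde n_{x\downarrow}.\tag{1}$$

The density of states has only a logarithmic singularity. Hence, for $1/L\le\eta\le8$,
$$N^{-1}\#\{k:\xi_k\le\eta\}\le C\eta\ln(16/\eta)\le C\eta^{3/4}.\tag{2}$$

Label the excitations by $i=1,\dots,4$: up holes, up particles, down holes and down particles. For a *profile* $f(k)$, define
$$\alpha^i_x[f]=N^{-1/2}\sum_kf(k)e^{\pm ik\cdot x}\alpha_{k\sigma}.$$
The sum runs over species $i$, with the plus sign for particles. These annihilators all anticommute, and $c_{x\uparrow}=\alpha^2_x[1]+\alpha^1_x[1]^\dagger$.

A *quadruple* $\mathbf k$ has $k_1,k_3\in F$, $k_2,k_4\notin F$ and momentum transfer $q=k_2-k_1=k_3-k_4$. Its energy is $\omega=\sum_i\xi_{k_i}\in[0,16]$. For a *kernel* $f(\mathbf k)$, set
$$Q[f]=\frac1N\sum_{\mathbf k}f(\mathbf k)\,\alpha_{k_1\uparrow}\alpha_{k_2\uparrow}\alpha_{k_3\downarrow}\alpha_{k_4\downarrow},\qquad[f]_L=\frac1{N^3}\sum_{\mathbf k}f(\mathbf k).$$
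Then $\langle Q[f]Q[g]^\dagger\rangle_\Omega=N[f\bar g]_L$. A product kernel gives $Q[f]=\sum_x\prod_i\alpha^i_x[f_i]$. Writing $Q=Q[1]$,
$$V=Q+Q^\dagger+R,\tag{3}$$
where $R$ consists of normal-ordered quartic terms containing both creators and annihilators.

### 2.2 The Correlation Energy

For continuous $f$, the sums $[f]_L$ converge to an integral $\int f\,d\nu$. A quadruple has three free momenta, so Eq. (2) gives
$$\nu(\omega\le s)\le Cs^3\ln^3(32/s).\tag{4}$$

Let $\int_q$ denote the average over the Brillouin zone, and define
$$s_j(q)=\int_{k\in F,\ k+q\notin F}(\varepsilon_{k+q}-\varepsilon_k)^j\frac{d^2k}{(2\pi)^2},\qquad m_0=s_0^2,\qquad m_1=2s_0s_1.$$
Then $\int h(q)\omega^jd\nu=\int_qh\,m_j$ for $j=0,1$. The lattice sums for $m_j(q)$ converge uniformly in $q$. Three constants will appear:
$$e_{\rm G}=\frac{(\int_qm_0)^2}{\int_qm_1},\qquad e_{\rm J}=\int_q\frac{m_0^2}{m_1},\qquad e_2=\int\frac{d\nu}{\omega}.\tag{5}$$
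Cauchy-Schwarz and Eq. (4) give $0<e_{\rm G}\le e_{\rm J}<e_2<\infty$. The inequality $e_{\rm J}<e_2$ is strict because, at fixed $q\ne0$, $\omega$ is a nonconstant analytic function of the remaining momenta.

### 2.3 Three Estimates

Call a polynomial $\sum_wo_ww$ in the real-space fermion operators *summable* if $\sum_w|o_w|M^{\deg w}\le C_M$ for every $M\ge1$, uniformly in $L$ and in the small parameters. An *extensive* operator is the sum of the $N$ translates of an even summable polynomial. We use three elementary facts.

* Extensive operators have norm at most $CN$, and their commutators are extensive. Indeed, a monomial $w$ has at most $\deg w\deg w'$ single contractions with all translates of $w'$.
* If $O_y$ are the translates of an odd summable polynomial, the same count gives $\sum_y\|\{O_0,O_y^\dagger\}\|\le C$. Therefore $\|\sum_yg_yO_y\|^2\le C\sum_y|g_y|^2$.
* Conjugation by the exponential of a quadratic extensive operator, or by a Jastrow factor with summable couplings, replaces each fermion operator by a summable polynomial. It therefore preserves both classes.

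For a unit vector $\psi$ in Fock space and an operator $Z$, write
$$\theta=\theta(\psi)=\langle K\rangle_\psi/N+1/L,\qquad Z^t=e^{-tK}Ze^{tK}.$$
Note that $\alpha_x^i[f]^t=\alpha_x^i[fe^{t\xi}]$.

**Lemma 1.** *Let all profiles be bounded by one, and let the species be arbitrary.*

*(a) $\sum_x\|\alpha_x\psi\|^2\le CN\theta^{3/7}$. If $P_x$ is a normal-ordered product of four operators at $x$, containing both creators and annihilators, then $|\sum_x\langle P_x\rangle|\le CN\theta^{5/9}$.*

*(b) If $P_x$ is a product of four annihilators at $x$, then $|\sum_x\langle P_x\rangle|\le CN\sqrt\theta$. If one profile vanishes for $\xi>\eta$, where $\eta\ge1/L$, the bound improves by a factor $\eta^{3/8}$.*

*(c) If $\mathcal O$ is extensive, then $|\langle\mathcal O\rangle_\psi-\langle\mathcal O\rangle_\Omega|\le CN\theta^{1/5}$.*

**Lemma 2.** *Let $f$ be a fixed real continuous kernel that is an integral of bounded product kernels against a finite measure. Suppose that $\psi$ lies in the sector, $\langle H\rangle_\psi\le E_F$ and $L\ge U^{-2}$. Then $\theta\le C_0U^2$ and*
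$$\langle H\rangle_\psi-E_F\ge-U^2N\Big(\int\omega f^2d\nu+o(1)\Big)-2U\big|\langle Q[1-\omega f]\rangle_\psi\big|.\tag{6}$$

**Lemma 3.** *Let $S'(s)=Z(s)S(s)$ and $S(0)=1$. Suppose that $|\langle Z(s)^t\rangle|\le N(a_1\sqrt\theta+a_2)$ for all unit vectors, all $0\le s\le1$ and all $|t|\le1$. Then, for $-1\le t'<t\le1$,*
$$\ln\|e^{-tK}S(1)e^{t'K}\|\le N\Big(\frac{a_1^2}{4(t-t')}+a_2+\frac2L\Big).$$

## 3 Our Algorithm: VTC-DMRG

### 3.1 Model: A Hermitian Transcorrelated Fermi-Hubbard Hamiltonian

For $\omega=16\sin\vartheta$, put
$$r_d(\omega)=\Big(\frac{\sin d\vartheta}{d\sin\vartheta}\Big)^2,\qquad p_d(\omega)=\frac{1-r_d(\omega)}\omega.$$
Then $p_d$ is an odd polynomial of degree $2d-3$. On $[-16,16]$ we have $0\le r_d\le\min\{1,(16/(d\omega))^2\}$, and Markov's inequality for polynomials gives $|p_d|\le d^2$.

With $\mathcal L=[T,\cdot\,]$, define the anti-Hermitian generator
$$A=-U\,p_d(\mathcal L)D=\sum_xA_x,\qquad A_x=-U\,p_d(\mathcal L)\,n_{x\uparrow}n_{x\downarrow}.\tag{7}$$
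Our transcorrelated Hamiltonian is
$$\hat H_d=H+[H,A]+\tfrac12[[T,A],A]+\Delta,\tag{8}$$
$$\Delta=\tfrac U2\big\|[[D,A],A]\big\|_1+\tfrac16\big\|[[[T,A],A],A]\big\|_1.$$
Here $\|\cdot\|_1$ is the sum of the absolute coefficients obtained by expanding the commutators into real-space monomials. It bounds the operator norm and is computed from one unit cell. The operator $\hat H_d$ is Hermitian and at most three-body, and it conserves particle number, spin and momentum.

**Theorem 1.** *Let $d\ge2$.*

*(a) For every $U$ and $L$, $e^{-A}He^A\le\hat H_d\le e^{-A}He^A+2\Delta$, with $\Delta\le Cd^{18}U^3N$. In particular, $\langle\hat H_d\rangle_\phi\ge E_0$ for every $\phi$ in the sector.*

*(b) In every orbital basis and ordering, $\hat H_d$ has an exact MPO of bond dimension at most $Cd^4N$.*

*(c) The Fermi sea, which has $m=1$ in momentum space, satisfies*
$$\langle\hat H_d\rangle_\Omega=E_F-(e_2-\zeta_d+o(1))U^2N,\qquad0\le\zeta_d\le Cd^{-2}\ln^3d,$$
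*while $E_0=E_F-(e_2+o(1))U^2N$.*

### 3.2 The Variational Bound

Expand $e^{-A}Te^A$ to second order and $e^{-A}De^A$ to first order, with integral remainders. Since $e^{sA}$ is unitary,
$$\|e^{-A}He^A-(\hat H_d-\Delta)\|\le\Delta.$$
This gives the operator inequalities in (a).

The operator $A_x$ is a combination of at most $Cd^8$ monomials $c^\dagger_{y_1\uparrow}c_{y_2\uparrow}c^\dagger_{y_3\downarrow}c_{y_4\downarrow}$, with all sites within distance $2d$ of $x$. On their coefficients, $\mathcal L$ acts as a Hermitian matrix of norm at most 16. The coefficients therefore have $\ell^2$ norm at most $Ud^2$, and $\ell^1$ norm at most $CUd^6$. Each commutator with $A$ multiplies $\|\cdot\|_1$ by at most $CUd^6$, which bounds $\Delta$.

### 3.3 Fermionic Exact MPO

Every monomial in $\hat H_d$ has degree at most six and diameter at most $Cd$. At a cut of the orbital chain, split each fermion operator into its left and right parts and expand. In every resulting term, one side carries at most three operators. There are at most $Cd^4N$ monomials of degree at most three and diameter at most $Cd$.

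Grouping the terms by this shorter factor bounds the operator Schmidt rank by $Cd^4N$. Rank bounds at all cuts give an MPO of that bond dimension [15], which proves (b).

The MPO can be built in polynomial time. Add the $O(d^{10}N)$ monomials, each of which has bond dimension at most $2^6$, and remove linear dependencies.

### 3.4 The Energy at Bond Dimension One

Since $K\Omega=0$, we have $A\Omega=-UQ[p_d(\omega)]^\dagger\Omega$. Consequently,
$$\langle[T,A]\rangle_\Omega=0,\qquad\langle[D,A]\rangle_\Omega=-2UN[p_d]_L,\qquad\tfrac12\langle[[T,A],A]\rangle_\Omega=U^2N[\omega p_d^2]_L.$$
This gives the exact expression
$$\langle\hat H_d\rangle_\Omega=E_F+U^2N[\omega p_d^2-2p_d]_L+\Delta.\tag{9}$$
The bracket converges to $\zeta_d-e_2$, where $\zeta_d=\int r_d^2\,\omega^{-1}d\nu$. Summing over dyadic intervals of $\omega$ with Eq. (4) gives $\zeta_d\le Cd^{-2}\ln^3d$. Together with (a), this also proves the upper bound on $E_0$.

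For the lower bound, apply Lemma 2 to a ground state, with $f=\int_0^te^{-s\omega}ds$. Then $\omega f^2\le1/\omega$ and $1-\omega f=e^{-t\omega}$. Split one profile of $e^{-t\omega}$ at $\xi=t^{-1/2}$. Lemma 1(b) gives
$$|\langle Q[e^{-t\omega}]\rangle|\le CUN\big(t^{-3/16}+e^{-\sqrt t}\big).$$
Letting $t\to\infty$ last completes the proof of Theorem 1. ∎

**An isospectral variant.** Color the sites so that operators $A_x$ of equal color have disjoint supports, and let $W=\prod_xe^{A_x}$, ordered by color. Each local term of $H$ is dressed by a bounded number of gates. Hence $W^\dagger HW$ has exactly the spectrum of $H$ and an MPO of bond dimension $C_dN$.

Through second order in $U$, this operator differs from $\hat H_d-\Delta$ only by a commutator with $T$, whose expectation in $\Omega$ is zero. The remainder is $O(U^3)$ per site, so (c) holds for it too. The price is a much larger constant $C_d$.

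## 4 Analytical Benchmarks

### 4.1 Momentum Space

Consider real Jastrow correlators of arbitrary range,
$$\tau=\sum_{y,\sigma,\sigma'}J_{\sigma\sigma'}(y)\sum_x\tilde n_{x\sigma}\tilde n_{x+y,\sigma'},\qquad|J|=\sum_{y,\sigma,\sigma'}|J_{\sigma\sigma'}(y)|.$$
In the sector, replacing $\tilde n$ by $n$ only adds a constant. The Gutzwiller factor has the single coupling $J_{\uparrow\downarrow}(0)$. A *momentum-space MPS* has the momenta, or the orbitals $(k,\sigma)$, as its sites, in any order.

**Theorem 2.** *There is $J_0>0$, depending only on $\rho$, with the following property. Fix $\zeta>0$ and $\Lambda\ge1$, and take one of three classes:*

* *$\tau=0$, with $e_*=0$;*
* *Gutzwiller factors with $|J|\le J_0$, with $e_*=e_{\rm G}$;*
* *Jastrow factors with $|J|\le\Lambda U$, with $e_*=e_{\rm J}$.*

*There are $c,C'>0$ such that, for all sufficiently small $U$ and then all sufficiently large $L$:*

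*(a) For every $\tau$ in the class and every momentum-space MPS $\phi$ in the sector with $\ln m\le cNU^2\ln(1/U)$,*
$$\langle H\rangle_{e^\tau\phi}\ge E_F-(e_*+\zeta)U^2N.$$

*(b) With $\phi=\Omega$, some $\tau$ in the class gives energy at most $E_F-(e_*-\zeta)U^2N$. In the Jastrow case, $\Lambda$ must be large enough.*

*(c) With $\tau=0$, some momentum-space MPS with $\ln m\le C'NU^2\ln(1/U)$ has energy at most $E_F-(e_2-\zeta)U^2N$.*

Thus, at order $U^2$ per site, no subexponential bond dimension improves on $m=1$. The optimal Gutzwiller coupling is $O(U)$, well inside the stated range.

**Corollary.** *Fix $d$ with $\zeta_d<e_2-e_{\rm J}$. For small $U$ and large $L$, VTC-DMRG at $m=1$ gives a lower energy than every state in Theorem 2(a). The ratio of their energy error to ours is at least $(e_2-e_{\rm J})/\zeta_d-o(1)$, which diverges with $d$.*

As an example, take half filling and put $u,v=|q_x\pm q_y|/2\pi-\frac12$. The Fermi sea is a square, and
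$$s_0=\tfrac14-uv,\qquad s_1=\tfrac8{\pi^2}(1-\sin\pi u\,\sin\pi v).$$
Averaging over $|u|,|v|\le\frac12$ gives
$$e_{\rm G}=\frac{(5/72)^2}{4/\pi^2+64/\pi^6}\approx0.0102.$$
The known second-order coefficient is $e_2\approx0.013$ [10]. So about a fifth of the weak-coupling correlation energy is out of reach of this Gutzwiller ansatz at any polynomial bond dimension.

### 4.2 Real Space

Let $E_\parallel$ be the lowest energy in the sector when all vertical bonds are deleted.

**Theorem 3.** *For all $U$ and all real $J$, every MPS $\phi$ in the sector that traverses the lattice row by row satisfies*
$$\langle H\rangle_{e^{JD}\phi}\ge E_\parallel-2N\sqrt{(\ln m)/L}.$$

This covers the snake ordering of Ref. [1]. At half filling, $E_\parallel/N\ge-4/\pi-O(1/L)$, whereas $E_F/N\to-16/\pi^2+U/4$. For $U<1.39$, this ansatz therefore needs $m\ge e^{cL}$ merely to match the Fermi sea.

| | EMTC-DMRG [1] | TC-DMRG [3, 4] | Hybrid method [5] | VTC-DMRG |
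|---|---|---|---|---|
| Upper bound on $E_0$ | No | No | Up to sampling error | Yes |
| Computation | Classical | Classical | Quantum sampling | Classical |
| MPO bond dimension | $O(N^2)$, estimated | $O(N)$, observed | As in [4] | $O(d^4N)$, proved |
| True gain per $U^2N$ at small $U$ and polynomial $m$ | None | $e_{\rm G}$ | $e_{\rm J}$ for two-body factors | $e_2-\zeta_d$ at $m=1$ |

## 5 Discussions

### 5.1 A Small Bond Dimension Cannot Change the Quadruple Amplitudes

The key fact is that the correlator alone fixes the four-excitation amplitudes of the state.

**Proposition 4.** *Let $f$ be a trigonometric polynomial in $\mathbf k$, and let $0<\zeta<1$. There are $c,\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and $L\ge\delta^{-3}$. Suppose that $|J|\le\delta$, that $\phi$ is a momentum-space MPS with $\ln m\le cN\delta^2\ln(1/\delta)$, and that $\psi=e^\tau\phi$ is a unit vector with $\theta(\psi)\le\delta^2$. Then*
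$$\big|\langle Q[f]\rangle_\psi-\langle Q[f]\tau\rangle_\Omega\big|\le\zeta\delta N.$$

*Proof.* We construct an entire vector-valued function. A violation of the inequality makes it large at distance of order $\delta$ from the origin. A small bond dimension limits its size at distance of order one. The three-circles theorem shows that these facts are incompatible.

**Step 1: Reductions.** By linearity, take $f=\prod_ie^{ik_i\cdot y_i}$. Multiply each profile by a smooth cutoff $\chi(\xi)\in[0,1]$ that equals 0 for $\xi\le\eta$ and 1 for $\xi\ge2\eta$. By Lemma 1(b) and Eq. (2), this changes both terms by at most $CN\delta\eta^{3/8}$.

Fix a small $\eta$. It suffices to prove the claim for the resulting operator $G$. Its profiles are smooth on the whole Brillouin zone, so $G$ is extensive. From now on constants may depend on $G$, and $\mathcal O$ denotes an extensive operator.

Discard the constant in $\tau$ and normal order it as $\tau=\tau_2+\tau_4$. The quadratic part $\tau_2$ is diagonal in momentum, so $e^{\tau_2}$ preserves bond dimension. Replacing $\phi$ by $e^{\tau_2}\phi$, we have
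$$\psi=S\phi,\qquad S=e^\tau e^{-\tau_2}.$$
The paths $e^{s\tau}e^{-s\tau_2}$ and $e^{s\tau_2}e^{-s\tau}$ have generators $\pm\tau_4+\delta^2\mathcal O$. Lemma 1 gives $|\langle\tau_4^t\rangle|\le CN\delta\sqrt\theta$. Hence Lemma 3 gives
$$\ln\|e^{-tK}S^{\pm1}e^{t'K}\|\le CN\delta^2/(t-t'),\qquad0\le t'<t\le1.\tag{10}$$

Let $X=SGS^{-1}=G+[\tau_4,G]+\delta^2\mathcal O$. Since $\langle[\tau_4,G]\rangle_\Omega=-\langle G\tau\rangle_\Omega$, Lemma 1(c) yields
$$\langle X\rangle_\psi=\langle G\rangle_\psi-\langle G\tau\rangle_\Omega+O(\delta^{7/5}N).$$
If the claimed inequality fails, then $|\langle X\rangle_\psi|\ge\zeta\delta N/2$ for small $\delta$. We assume this and derive a lower bound on $m$.

Because $X=G+\delta\mathcal O$, for all unit vectors and $|t|\le1$ we have
$$|\langle X^t\rangle|+|\langle[K,X^t]\rangle|\le CN(\sqrt\theta+\delta),\qquad\|[(X^t)^\dagger,X^t]\|\le CN.\tag{11}$$

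**Step 2: Growth.** Let $0<\lambda\le a\le1$. Choose $z_1$ with $|z_1|=a\delta$ and $z_1\langle X\rangle_\psi>0$. The vector $w(s)=e^{-s\lambda K}e^{sz_1X}\psi$ satisfies $w'=Yw$, where $Y=-\lambda K+z_1X^{s\lambda}$.

Put $u(s)=\frac d{ds}\ln\|w\|=\operatorname{Re}\langle Y\rangle_w$. Differentiating once more,
$$2u'=\operatorname{Var}_w(Y+Y^\dagger)+\langle[Y^\dagger,Y]\rangle_w+2\operatorname{Re}\langle Y'\rangle_w.$$
The variance is nonnegative. By Eq. (11), with $\theta$ evaluated in the normalized $w$,
$$u'\ge-CN\big(a^2\delta^2+\lambda a\delta(\sqrt\theta+\delta)\big).$$
While $u\ge0$, Eq. (11) also gives $\lambda(\theta-1/L)\le Ca\delta(\sqrt\theta+\delta)$, and hence $\lambda\sqrt\theta\le Ca\delta$. Thus $u'\ge-C_1a^2\delta^2N$ while $u\ge0$, with $C_1\ge1$ independent of $a$ and $\lambda$.

Initially, $u(0)\ge(a\zeta/2-\lambda)\delta^2N$. Choose $a=\zeta/(8C_1)$ and $\lambda=a\zeta/4$. Then $u$ stays above $\kappa\delta^2N$ on $[0,1]$, where $\kappa=a\zeta/8$. Therefore
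$$\ln\|e^{-\lambda K}e^{z_1X}\psi\|\ge\kappa\delta^2N.\tag{12}$$

**Step 3: The small circle.** Divide the chain into $B$ consecutive blocks of at most $3N/B$ orbitals. Write $G=G_1+G_2$, where $G_1$ contains the terms whose four orbitals lie in one block. The two parts commute. Define
$$v(z)=e^{-\lambda K}S\,e^{z_1G_1+zG_2}\phi,$$
so that $v(z_1)$ is the vector in Eq. (12).

An annihilator restricted to one block has norm at most $CB^{-1/2}$. Our profiles vanish for $\xi\le\eta$, so Cauchy-Schwarz over blocks and sites gives
$$|\langle G_1^t\rangle|\le CB^{-3/2}(BN)^{1/2}(\langle K\rangle/\eta)^{1/2}\le CN\sqrt\theta/B.\tag{13}$$

Each restricted annihilator is a combination $\sum_yg_yc_y$, or $\sum_yg_yc_y^\dagger$, with $\sum_y|g_y|^2\le C/B$. Conjugation by $S$ adds $\delta\sum_yg_yO_y$, where the $O_y$ are translates of an odd summable polynomial. After conjugation by $e^{-tK}$, this correction has norm at most $C\delta B^{-1/2}$. Hence $X_1=SG_1S^{-1}$ satisfies
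$$\|X_1^t-G_1^t\|\le CN\delta/B.$$

Now $v(z)=e^{-\lambda K}e^{(z_1-z)X_1+zX}\psi$. For $|z|=\delta/B$, the exponent satisfies the hypothesis of Lemma 3 with $a_1=C\delta/B$ and $a_2=C\delta^2/B$. Fix $B>1/a$ large enough, independently of $\delta$. For small $\delta$ we obtain
$$\ln\|v(z)\|\le\tfrac12\kappa\delta^2N\qquad(|z|=\delta/B).\tag{14}$$

**Step 4: The large circle.** We first show that there is $r>0$, independent of $\delta$ and $L$, such that every product vector $\Phi=\bigotimes_\ell\Phi_\ell$ over the blocks satisfies
$$\|e^{zG_2^{\lambda/2}}e^{-\lambda K/4}\Phi\|\le\|\Phi\|\qquad(|z|\le r).\tag{15}$$

Write $zG_2^{\lambda/2}=z'\sum_jP_j$, with $|z'|\le C|z|$. The index $j$ specifies a site and an assignment of the four annihilators to blocks, not all equal. All profiles are bounded by one. The $P_j$ commute and square to zero, so
$$e^{z'\sum_jP_j}=\sum_I(z')^{|I|}\prod_{j\in I}P_j.$$

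For each block assignment, mark two factors that lie in different blocks. Let $\beta_{j\ell}$ be the marked factor of $P_j$ in block $\ell$, when there is one. Let $I_\ell$ be the set of such $j\in I$.

Norms factorize on product vectors, and the unmarked factors have norm at most one. Thus
$$\|e^{z'\sum_jP_j}\Phi\|\le\sum_I\prod_\ell\Xi_\ell(I_\ell),\qquad\Xi_\ell(I_\ell)=|z'|^{|I_\ell|/2}\Big\|\prod_{j\in I_\ell}\beta_{j\ell}\,\Phi_\ell\Big\|.$$
Each index $j$ enters exactly two of the factors $\Xi_\ell$. Repeated Cauchy-Schwarz, a case of Finner's inequality [16], bounds the sum by $\prod_\ell(\sum_{I_\ell}\Xi_\ell^2)^{1/2}$.

Let $\mathcal N_\ell$ count the excitations in block $\ell$ with $\xi\ge\eta$. Then $\sum_j\beta_{j\ell}^\dagger\beta_{j\ell}\le B^4\mathcal N_\ell$, and each $\beta_{j\ell}$ lowers $\mathcal N_\ell$ by one. Induction on $n=|I_\ell|$ gives
$$\sum_{I_\ell}\Xi_\ell^2\le\sum_n\frac{(B^4|z'|)^n}{n!}\langle\Phi_\ell|\mathcal N_\ell^n|\Phi_\ell\rangle.$$
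Since $\sum_\ell\mathcal N_\ell\le K/\eta$, we conclude that
$$\|e^{z'\sum_jP_j}\Phi\|\le\|e^{B^4|z'|K/(2\eta)}\Phi\|.$$
Applying this to the product vector $e^{-\lambda K/4}\Phi$ proves Eq. (15) for small enough $r$.

Next, factorize
$$v(z)=\big[e^{-\lambda K}Se^{3\lambda K/4}\big]\big[e^{-3\lambda K/4}e^{z_1G_1}e^{\lambda K/2}\big]\big[e^{zG_2^{\lambda/2}}e^{-\lambda K/4}\big]\phi',$$
where $\phi'=e^{-\lambda K/4}\phi=e^{-\lambda K/4}S^{-1}\psi$.

By Eqs. (10) and (13) and Lemma 3, the first two brackets and $\phi'$ all have norm at most $e^{CN\delta^2}$. The vector $\phi'$ still has bond dimension at most $m$. Successive Schmidt decompositions write it as a sum of at most $m^B$ block products, each of norm at most $\|\phi'\|$. By Eq. (15),
$$\ln\|v(z)\|\le CN\delta^2+B\ln m\qquad(|z|=r).\tag{16}$$

**Step 5: Three circles.** Apply Hadamard's theorem to the component of $v(z)$ along $v(z_1)$, at radii $\delta/B<a\delta<r$. Equations (12), (14) and (16) give
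$$\kappa\delta^2N\le\tfrac12\kappa\delta^2N+\frac{\ln(aB)}{\ln(rB/\delta)}\big(CN\delta^2+B\ln m\big).$$
For small $\delta$, this forces $\ln m>cN\delta^2\ln(1/\delta)$ for some $c>0$, contrary to the hypothesis. ∎

### 5.2 Proof of Theorem 2

Only the opposite-spin couplings contribute to $\langle Q[f]\tau\rangle_\Omega$, so
$$\langle Q[f]\tau\rangle_\Omega=N[f\hat J(q)]_L,\qquad|\hat J(q)|\le|J|.\tag{17}$$
The function $\hat J$ depends on $q$ alone. It is constant for a Gutzwiller factor.

**Part (a).** We may assume $\langle H\rangle_\psi\le E_F$ for $\psi=e^\tau\phi$. Then $\theta\le C_0U^2$ by Lemma 2, and we take $C_0\ge1$.

First consider a Gutzwiller factor with $|J|\ge\sqrt{C_0}\,U$. Apply Proposition 4 with $f=1$, $\delta=|J|$ and tolerance $\frac14\int_qm_0$. This choice defines $J_0=\delta_0$. The hypothesis on $m$ holds because $\delta^2\ln(1/\delta)$ increases for small $\delta$. Since $|\langle Q\rangle|\le CUN$ by Lemma 1(b), we obtain $|J|\le CU$.

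In all three classes we may therefore take $\delta=C_2U$, with $C_2$ fixed. Choose a real even trigonometric polynomial $g(q)$ as follows:

* for $\tau=0$, take $g=0$;
* for Gutzwiller factors, take $g=\int_qm_0/\int_qm_1$;
* for Jastrow factors, take $g$ close to $m_0/m_1$ in $L^2(m_1\,d^2q)$.

For any $\zeta'>0$, this can be done so that, for large $L$ and all $\tau$ under consideration,
$$\int\omega g^2d\nu\le e_*+\zeta',\qquad\big|[(1-\omega g)\hat J]_L\big|\le\zeta'\delta.$$
In the Jastrow case, the second bound follows because $\int_q|m_0-gm_1|$ is small.

The kernel $1-\omega g$ is a trigonometric polynomial. Proposition 4 and Eq. (17) give $|\langle Q[1-\omega g]\rangle|\le2\zeta'\delta N$. Equation (6) with $f=g$ proves (a) once $\zeta'$ is small enough.

**Part (b).** Take only opposite-spin couplings, with $\hat J=-Ug$, and let $\psi\propto e^\tau\Omega$. Then $e^\tau Ke^{-\tau}\psi=0$. Expand in $\tau$ and take the real part of the expectation:
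$$\langle K\rangle_\psi=-\tfrac12\langle[\tau,[\tau,K]]\rangle_\psi+O(U^3N).$$
Thus $\theta=O(U^2)$, and Lemma 1(c) gives $\langle K\rangle_\psi=U^2N(\int\omega g^2d\nu+o(1))$. Proposition 4 gives $\langle Q\rangle_\psi=-UN(\int g\,d\nu+o(1))$.

By Eqs. (1) and (3) and Lemma 1(a), the energy is
$$E_F+U^2N\Big(\int(\omega g^2-2g)\,d\nu+o(1)\Big).$$
The integral is arbitrarily close to $-e_*$.

**Part (c).** Put $f=p_d(\omega)\prod_i\chi(\xi_{k_i})$ and $A'=U(Q[f]-Q[f]^\dagger)$. The operator $A'/U$ is extensive. The calculation leading to Eq. (9) shows that $e^{A'}\Omega$ has energy
$$E_F+U^2N[\omega f^2-2f]_L+O(U^3N).$$
For large $d$ and small $\eta$, the bracket is within $\zeta/2$ of $-e_2$.

Lemmas 1(b) and 3 give $\|e^{K/2}e^{A'}\Omega\|\le e^{CU^2N}$. Projecting onto $K\le C_3U^2N$, with $C_3$ large, therefore changes the vector by at most $e^{-U^2N}$. Only excitations with $\xi\ge\eta$ are present, so at most $C_3U^2N/\eta$ of them remain. The number of such occupation configurations is at most $\exp(C'NU^2\ln(1/U))$, and this number bounds the bond dimension. ∎

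### 5.3 Proof of Theorem 3

The factor $e^{JD}$ is a product of on-site operators, so $\psi\propto e^{JD}\phi$ has bond dimension at most $m$ [4].

The hopping between two adjacent rows crosses a cut of the chain. It equals $\Sigma/2$, where $\Sigma=\sum_{j=1}^ni\gamma_j\gamma_j'$ and $n=4L$. The $\gamma_j$ and $\gamma_j'$ are distinct Majorana operators on the two sides of the cut.

Consider a product state whose two factors have definite parity. We use partial time reversal [17]. Reversing the order of the Majorana operators on one side is a positive map, and it multiplies a monomial of degree $2\ell$ by $(-1)^\ell$. It turns our state into another product state, denoted by a prime. Odd monomials have zero expectation, so for real $t$,
$$\Big\langle\prod_j(1+t\,i\gamma_j\gamma_j')\Big\rangle=\Big\langle\prod_j(1+it\,i\gamma_j\gamma_j')\Big\rangle'\le(1+t^2)^{n/2}.$$
With $t=\tanh s$, this gives $\langle e^{s\Sigma}\rangle\le(\cosh2s)^{n/2}\le e^{ns^2}$.

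The Schmidt vectors of $\psi$ can be chosen with definite parity. The triangle inequality then gives $\langle e^{s\Sigma}\rangle_\psi\le me^{ns^2}$. Jensen's inequality, optimized over $s$, yields
$$|\langle\Sigma/2\rangle_\psi|\le2\sqrt{L\ln m}.$$
Summing over the $L$ pairs of adjacent rows proves the theorem. ∎

## 6 Conclusion and Outlook

Transcorrelated DMRG for the Fermi-Hubbard model can be made variational on a classical computer, with a three-body Hamiltonian and an MPO linear in $N$. At weak coupling, bond dimension one then achieves what momentum-space Gutzwiller and Jastrow states achieve only at bond dimension $\exp\Theta(NU^2\ln(1/U))$.

The variational bound, the MPO bound and Theorem 3 hold at every $U$. The energy gains and Theorem 2 are asymptotic in small $U$, and our constants are not optimized. We do not claim better numerical energies at the couplings $U=4$ to $12$ studied in Ref. [1], where the shift $\Delta$ may be large.

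Theorem 2 does not cover strong correlators, the general many-body diagonal correlators allowed in Ref. [5], or localized orbital bases. These cases remain open, as does the performance of the isospectral variant at intermediate coupling.

## Appendix: Proofs of the Estimates

### A.1 Proof of Lemma 1

Two observations are used throughout. If a profile is supported in $\xi\le\eta$, with $\eta\ge1/L$, then $\|\alpha_x\|\le C\eta^{3/8}$ by Eq. (2). If it is supported in $\xi>\eta$, Parseval's identity gives $\sum_x\|\alpha_x\psi\|^2\le N\theta/\eta$.

**(a)** In a product of $n\le3$ annihilators, split each profile at $\eta$. Whenever a high-energy factor occurs, move it to the right. This gives
$$N^{-1}\sum_x\|\alpha_x^{i_1}\cdots\alpha_x^{i_n}\psi\|^2\le C(\eta^{3n/4}+\theta/\eta).$$
The choice $\eta=\theta^{4/(3n+4)}$ yields the exponents $3/7$, $3/5$ and $9/13$ for $n=1,2,3$. By Cauchy-Schwarz, a mixed quartic term has exponent $3/5$ or $\frac12(\frac37+\frac9{13})$. Both exceed $5/9$.

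**(b)** The first claim is the case $\eta=8$ of the second. Put $\eta_j=8\cdot2^{-j}$, stopping when $\eta_j\in[1/L,2/L)$. Restrict all four profiles to $\xi\le\eta_j$ and telescope in $j$.

The $j$th difference has four terms. In each, one factor is supported in $(\eta_{j+1},\eta_j]$ and the others in $[0,\eta_j]$. Moving the first factor to the right and summing over $x$ contributes at most $N\sqrt{\theta/\eta_{j+1}}$.

The other three norms have product at most $C\eta_j^{3/4}\eta^{3/8}$. This is immediate if $\eta_j\le2\eta$. Otherwise the profile supported below $\eta$ must be one of these three, or the term vanishes.

The sum over $j$ is at most $CN\sqrt\theta\,\eta^{3/8}\sum_j\eta_j^{1/4}$, and the series converges. The final remainder is at most $CNL^{-3/2}\le CN\sqrt\theta\,\eta^{3/8}$.

**(c)** Wick's theorem writes a monomial $w$ as at most $3^{\deg w}$ normal-ordered terms, with coefficients of modulus at most one. Each nonconstant term begins with a creator or ends with an annihilator. Its expectation, summed over translates, is therefore at most $\sum_x\|\alpha_x\psi\|\le CN\theta^{3/14}$. Sum over $w$. ∎

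### A.2 Proof of Lemma 2

By Eqs. (1) and (3) and Lemma 1, $\langle K\rangle\le CUN\sqrt\theta$. Hence $\theta\le C_0U^2$ and $U|\langle R\rangle|\le CU^{19/9}N$.

Since $\omega=\sum_i\xi_{k_i}$, we can write $Q[\omega f]=\sum_o\xi_o\Theta_o\alpha_o$. Here $o$ runs over orbitals, and $\Theta_o$ is the cubic coefficient of $\alpha_o$ in $Q[f]$. Cauchy-Schwarz gives
$$|\langle Q[\omega f]\rangle|^2\le\langle K\rangle\sum_o\xi_o\langle\{\Theta_o,\Theta_o^\dagger\}\rangle.$$

Normal order the anticommutator. The terms of degree six cancel, and the fully contracted term contributes $N[\omega f^2]_L$.

Insert the product representation of $f$ in the remaining terms. Each then has the form $\sum_{x,y}h(x-y)(P'_y)^\dagger P_x$, where $P$ and $P'$ contain one or two annihilators. The function $h$ is a product of functions with bounded Fourier multipliers, so its own multiplier is bounded. By Lemma 1(a), these terms contribute at most $CN\theta^{3/7}$. Therefore
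$$\langle K\rangle-2U|\langle Q[\omega f]\rangle|\ge-U^2N\big([\omega f^2]_L+C\theta^{3/7}\big).$$
Writing $Q=Q[\omega f]+Q[1-\omega f]$ gives Eq. (6). ∎

### A.3 Proof of Lemma 3

Put $t_s=t'+s(t-t')$ and $w(s)=e^{-t_sK}S(s)e^{t'K}w_0$. Then $w'=(-(t-t')K+Z(s)^{t_s})w$, so
$$\frac d{ds}\ln\|w\|\le N\big(-(t-t')(\theta-1/L)+a_1\sqrt\theta+a_2\big).$$
Maximize over $\theta$ and integrate over $s$. ∎
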